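\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\ttt{\mathsf t}
\newcommand\fff{\mathsf f}
\newcommand\DS{\mathsf{DS}}
\newcommand\KD{\mathsf{KD}}
\newcommand\KS{\mathsf{KS}}
\newcommand\SKS{\mathsf{SKS}}
\newcommand\GS{\mathsf{G}}
\newcommand\der{\rightsquigarrow}
\newcommand\ans[1]{\langle #1\rangle}
\newcommand\FF{\mathbb F_2}
\newcommand\rk{\operatorname{rk}}
\newcommand\cdn{\mathsf c{\downarrow}}
\newcommand\wdn{\mathsf w{\downarrow}}
\newcommand\wup{\mathsf w{\uparrow}}

\begin{document}

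\title[The Price of Contraction]{The Price of Contraction: Polynomially Many Copies Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contraction is usually held responsible for the cost of normalisation. We measure that cost in a deep-inference system where a formula can be carried into both branches of a case distinction, but can never be used twice. We prove that every Frege proof of a monotone implication can be turned, in quasipolynomial time, into a derivation in this system from polynomially many copies of the premiss. As a corollary, cut and cocontraction can be eliminated together at quasipolynomial cost in the presence of distributivity. We also prove that polynomially many copies are necessary. There are implications of size polynomial in $d$ that have short Frege proofs and are derivable from a single copy of their premiss, but whose derivations from $d$ copies all have size $2^{\Omega(d)}$. In particular, removing left contraction from the tree-like monotone sequent calculus makes it exponentially weaker, even though cut is retained.
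\end{abstract}

\maketitle

\section{Introduction}

In the sequent calculus, a hypothesis becomes reusable through the rule of left contraction, which appears in deep inference as \emph{cocontraction}:
\[
\frac{\Gamma,A,A\vdash\Delta}{\Gamma,A\vdash\Delta}
\qquad\qquad\qquad
\frac{A}{A\land A}\quad.
\]
Moving such a rule towards the boundary of a proof duplicates everything that it meets, other contractions included. The number of copies is then multiplied at each stage, and it can become exponential.

Aler Tubella and Guglielmi \cite{ATG} ask for better control over the complexity of normalisation. They propose to divide it into two phases. \emph{Decomposition} moves the contractions out of a proof, and \emph{splitting} removes the cuts from the linear proof that remains. They prove a general splitting theorem, and they locate the significant complexity in decomposition. This leaves two questions.
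\begin{enumerate}
\item Can the reuse of formulae be confined to the boundary of a proof without an exponential loss?
\item If so, how many copies have to be made at the boundary?
\end{enumerate}

We answer both for classical propositional logic, with disjunction read additively. This means that we allow the rule
\[
\mathsf d\,\frac{A\land(B\lor C)}{(A\land B)\lor(A\land C)}\quad.
\]
It writes $A$ twice, but the two occurrences are alternatives, and only one of them is ever used. Together with weakenings and the merging of equal cases, it makes up a system that we call $\DS$. This is the logic of the connectives $\otimes$ and $\oplus$ of affine linear logic. It cannot derive $a\land a$ from $a$. We write $A^D$ for the conjunction of $D$ copies of $A$, and we prove the following.

\medskip
\noindent\textbf{Sufficiency} (Theorem \ref{upper}). \emph{If a monotone implication $A\to B$ has a Frege proof of size $s$, then $B$ has a $\DS$ derivation of size $s^{O(\log s)}$ from $A^D$, where $D=s^{O(1)}$.}

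\medskip
\noindent\textbf{Necessity} (Theorem \ref{lower}). \emph{There are monotone implications $A_d\to B_d$, with Frege proofs of size $d^{O(1)}$, such that $B_d$ is derivable in $\DS$ from one copy of $A_d$, but every $\DS$ derivation of $B_d$ from at most $d$ copies has size $2^{\Omega(d)}$.}
\medskip

For these implications, one polynomial number of copies forces exponential size, and a larger polynomial number allows quasipolynomial size. The lower bound places no restriction on the formulae that occur in a derivation.

The closest earlier result to the first theorem is the quasipolynomial simulation of Frege systems by monotone sequent proofs, due to Atserias, Galesi and Pudl\'ak \cite{AGP}. Je\v r\'abek \cite{Jer09} and Bruscoli, Guglielmi, Gundersen and Parigot \cite{BGGP} turned it into quasipolynomial cut elimination for deep inference. For dag-like monotone proofs the simulation was later made polynomial \cite{Jer11,BKKK}. All these constructions depend on left contraction. They run through $n+1$ stages, where $n$ is the number of atoms, and each stage uses the conclusion of the previous one many times. We take from \cite{AGP} the idea of replacing negation by threshold formulae. Our new observation is that a stage can give back the threshold formulae that it has used, with one threshold raised and one lowered. The stages then become moves in a chip-firing game on a line, which ends after polynomially many moves by a second-moment argument familiar from \cite{ALSSTW,PPTWZ}.

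Exponential lower bounds for intuitionistic and substructural calculi with cut are known \cite{Hru,Jal,ATJ}, for formulae that contain implication or negation. Our formulae are monotone, and by the first theorem a lower bound for them must depend on the number of copies. We use the cutting and pasting of parse trees from monotone arithmetic complexity \cite{JS}, and a rank bound of the inner-product kind \cite{CG}. We apply them along a whole derivation, to make the copies of the premiss useless one after the other.

\section{Distributive systems}

\subsection{Formulae}

\begin{definition}
\emph{Formulae} are built by $\land$ and $\lor$ from the units $\ttt,\fff$, atoms $a$ and negated atoms $\bar a$. The De Morgan dual of $F$ is $\bar F$, and $|F|$ is the number of its leaves. A formula is \emph{monotone} if it has no negated atoms. We write $F^k$ for a conjunction of $k$ copies of $F$, with $F^0=\ttt$. The \emph{equations} are associativity and commutativity of the two connectives, $F\land\ttt=F$ and $F\lor\fff=F$.
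\end{definition}

\begin{definition}
A \emph{slice} of a monotone formula is a subtree of its syntax tree that contains the root, both arguments of each of its conjunctions, exactly one argument of each of its disjunctions, and no leaf $\fff$.
\end{definition}

\begin{example}
The formula $(a\lor b)\land(a\lor\fff)$ has two slices. Their multisets of atoms are $\{a,a\}$ and $\{b,a\}$.
\end{example}

\subsection{Proof systems}

\begin{definition}
System $\DS$ consists of the equations, in both directions, and the rules
\[
\mathsf d\,\frac{A\land(B\lor C)}{(A\land B)\lor(A\land C)}\qquad
\cdn\,\frac{A\lor A}{A}\qquad
\wdn\,\frac{\fff}{A}\qquad
\wup\,\frac{A}{\ttt}\quad.
\]
Rules apply to any subformula. We write $F\der G$ for a $\DS$ derivation with premiss $F$ and conclusion $G$. System $\KD$ is $\DS$ together with the identity rule, which derives $a\lor\bar a$ from $\ttt$. A \emph{proof} is a derivation with premiss $\ttt$.
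\end{definition}

The size of a derivation is its number of symbols. In Section \ref{secup} we use open deduction \cite{GGP}, where derivations are composed by connectives and their sizes add up. In Section \ref{seclow} we use the sequential form, a list of formulae in which each step is a single instance of a rule or an equation. The two sizes are polynomially related, so the choice does not affect our results.

\begin{remark}
Switch is derivable from $\mathsf d$ and $\wup$, and medial from $\wdn$ and $\cdn$. Hence $\KD$ is polynomially equivalent to the cut-free system $\KS$ of \cite{BT} extended by coweakening and $\mathsf d$. The cut-free system of \cite{BGGP} has cocontraction instead of $\mathsf d$, and derives $\mathsf d$ by one cocontraction and two switches.
\end{remark}

We use three derived operations throughout. We \emph{drop} a conjunct by $\wup$, and we add a disjunct by $\wdn$. We also \emph{argue by cases}: derivations $C\land F_j\der G$ combine, by $\mathsf d$ and $\cdn$, into a derivation $C\land\bigvee_jF_j\der G$. This uses each of the given derivations once, and adds a size polynomial in the displayed formulae.

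\begin{proposition}\label{slices}
For monotone $F$ and $G$, there is a derivation $F\der G$ if and only if the multiset of atoms of each slice of $F$ contains that of some slice of $G$.
\end{proposition}

\begin{proof}
Every step sends a slice of its premiss to a slice of its conclusion in the evident way. Only $\wup$ changes the atoms, by deleting some of them. Conversely, $\mathsf d$ expands $F$ into a disjunction with one conjunction for each slice. Each of these derives $G$ by dropping conjuncts and adding disjuncts, and we argue by cases.
\end{proof}

In particular, cocontraction is not derivable. As the source of our simulation we use the following sequent calculus.

\begin{definition}
System $\GS$ acts on multisets of formulae. Its axioms are $\vdash\Gamma,a,\bar a$ and $\vdash\Gamma,\ttt$, its rules are
\[
\frac{\vdash\Gamma,F,G}{\vdash\Gamma,F\lor G}\qquad
\frac{\vdash\Gamma,F\quad\vdash\Gamma,G}{\vdash\Gamma,F\land G}\qquad
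\frac{\vdash\Gamma,F\quad\vdash\Gamma,\bar F}{\vdash\Gamma}\quad,
\]
and its proofs are trees. The \emph{width} of a proof is the largest number $|\Gamma|$ of leaves in one of its sequents.
\end{definition}

Weakening is absorbed by the axioms, and contraction is a cut against $\vdash\Gamma,F,\bar F$. So $\GS$ is polynomially equivalent to the usual sequent calculus with cut, to Frege systems \cite{CR,Kra}, and to the deep-inference system $\SKS$ \cite{BG}.

\section{Decomposition}\label{secup}

Fix monotone formulae $A$ and $B$ over a list $X$ of $n\geq2$ atoms, and a $\GS$ proof $\pi$ of $\vdash\bar A,B$, of size $s$ and width $w$. We may assume that $\pi$ has no other atoms, by replacing them with $\ttt$. We call a derivation \emph{small} if it can be constructed in time $s^{O(1)}n^{O(\log n)}$.

The idea is to treat a threshold formula as a resource. A slice of the $k$-th threshold formula is a set of $k$ atoms, and we can ask whether $a$ belongs to this set without consuming it. If two such sets give different answers, we can move $a$ from one to the other, and obtain sets of sizes $k+1$ and $k-1$.

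\begin{definition}
For a single atom, let $T_0(a)=\ttt$, $T_1(a)=a$, and $T_k(a)=\fff$ for $k\geq2$. For a longer list with halves $L$ and $R$, let
\[
T_k(LR)=\bigvee_{j+l=k}T_j(L)\land T_l(R)\qquad(j,l\geq0).
\]
We write $T_k$ for $T_k(X)$, and set $T_{-1}=\ttt$. The formula $T_k^a$ is $T_k$ with $\fff$ in place of $a$.
\end{definition}

For $k\leq n+1$ these formulae have size $n^{O(\log n)}$, and $T_0=\ttt$ by the equations.

\begin{lemma}\label{thr}
For $a\in X$ and $0\leq k\leq n+1$ there are small derivations
\begin{enumerate}
\item $T_k\der(a\land T^a_{k-1})\lor T_k^a$;
\item $a\land T_{k-1}^a\der T_k$;
\item $T_k^a\der T_k$;
\item $T_k\der T_{k-1}$;
\item $T_k\der\fff$, if $k$ exceeds the length of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (3) uses $\wdn$ on the leaves. The others are immediate if $k=0$ or if the list has one atom. For the inductive step, let $X=LR$, suppose without loss of generality that $a\in L$, and argue by cases on the disjuncts of the premiss.

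For (1), consider $T_j(L)\land T_l(R)$. If $j=0$, it is a disjunct of $T_k^a$. Otherwise, the induction hypothesis and $\mathsf d$ give
\[
\bigl(a\land T^a_{j-1}(L)\land T_l(R)\bigr)\lor\bigl(T_j^a(L)\land T_l(R)\bigr),
\]
and we add the missing disjuncts. For (2), the induction hypothesis turns $a\land T_j^a(L)\land T_l(R)$, where $j+l=k-1$, into the disjunct $T_{j+1}(L)\land T_l(R)$ of $T_k$. For (4), we lower a positive index among $j$ and $l$. For (5), either $j$ exceeds the length of $L$ or $l$ exceeds that of $R$. We derive $\fff$ from that conjunct and drop the other.

Each recursion makes at most $n+2$ calls on lists of half the length, so the derivations are small.
\end{proof}

Until the end of Lemma \ref{fire}, we fix $k$ with $0\leq k\leq n$ and write $E$ for $T_k$. We give every formula $F$ an \emph{answer}, which records that $F$ is true and stores $|F|$ copies of $E$.

\begin{definition}
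The monotone formula $\ans F$ is defined by
\begin{gather*}
\ans a=a\land T^a_{k-1},\qquad\ans{\bar a}=T_k^a,\qquad\ans\ttt=E,\qquad\ans\fff=\fff,\\
\ans{F\land G}=\ans F\land\ans G,\qquad
\ans{F\lor G}=\bigl(\ans F\land E^{|G|}\bigr)\lor\bigl(E^{|F|}\land\ans G\bigr).
\end{gather*}
\end{definition}

Its size is $O(|F|^2|E|)$. Contradictory answers yield the exchange described above. Indeed, $\ans a\land\ans{\bar a}$ equals $(a\land T_k^a)\land T^a_{k-1}$, so Lemma \ref{thr}(2,3) gives
\begin{equation}\label{exchange}
\ans a\land\ans{\bar a}\der T_{k+1}\land T_{k-1}.
\end{equation}

\begin{example}
For $X=ab$ and $k=1$, we have $E=a\lor b$, $\ans a=a$ and $\ans{\bar a}=b$, up to units. Two copies of $E$ that disagree about $a$ give $a\land b$, which is $T_2\land T_0$.
\end{example}

\begin{lemma}\label{answers}
For $|F|\leq s$ there are small derivations
\begin{enumerate}
\item $\ans F\der E^{|F|}$;
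\item $E^{|F|}\der\ans F\lor\ans{\bar F}$;
\item $\ans F\der F$, if $F$ is monotone;
\item $F\land\ans{\bar F}\der T_{k+1}\land E^{|F|-1}$, if $F$ is monotone.
\end{enumerate}
\end{lemma}

We say that (1) \emph{returns} an answer and that (2) \emph{queries} $F$.

\begin{proof}
We proceed by induction on $F$. The units are immediate in all four items.

For (1), literals are handled by Lemma \ref{thr}(2,3), conjunctions by the induction hypothesis, and disjunctions by cases.

For (2), literals are handled by Lemma \ref{thr}(1). By the symmetry between $F$ and $\bar F$, it remains to consider $F=G\land H$. We query $G$. In the case $\ans{\bar G}\land E^{|H|}$ we have a disjunct of $\ans{\bar F}$. In the other case we query $H$. This gives either $\ans G\land\ans H$, which is $\ans F$, or $\ans G\land\ans{\bar H}$. In the last case we return $\ans G$ and obtain the other disjunct of $\ans{\bar F}$.

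For (3), we drop all threshold formulae.

For (4), atoms are handled by Lemma \ref{thr}(2). If $F=G\lor H$, we argue by cases on $F$. In the case $G\land\ans{\bar G}\land\ans{\bar H}$ we apply the induction hypothesis to $G$ and return $\ans{\bar H}$, and the other case is symmetric. If $F=G\land H$, we argue by cases on $\ans{\bar F}$. In the case $G\land H\land\ans{\bar G}\land E^{|H|}$ we drop $H$ and apply the induction hypothesis to $G$, and again the other case is symmetric.

Each recursion makes one call per immediate subformula and adds a small derivation, so the results are small.
\end{proof}

We can now run the whole of $\pi$ on answers. Let $Z=T_{k+1}\land T_{k-1}\land E^{w-2}$.

\begin{lemma}[Firing]\label{fire}
There is a small derivation $A\land E^w\der B\lor Z$.
\end{lemma}

\begin{proof}
We first construct, by induction on $\pi$, a derivation
\begin{equation}\label{seq}
\bigwedge_{F\in\Gamma}\ans{\bar F}\land E^{w-|\Gamma|}\der Z
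\end{equation}
for each of its sequents $\vdash\Gamma$.
\begin{itemize}
\item For an axiom with $a$ and $\bar a$, we apply \eqref{exchange} and return the other answers. For an axiom with $\ttt$, the premiss has the conjunct $\fff$.
\item For the $\lor$ rule, the premiss of \eqref{seq} is the same above and below the rule.
\item For the $\land$ rule, we argue by cases on $\ans{\bar F\lor\bar G}$. The two cases are exactly the two induction hypotheses.
\item For a cut on $F$ with conclusion $\vdash\Gamma$, we have $w-|\Gamma|\geq|F|$, so we can query $F$. Again, the two cases are the two induction hypotheses.
\end{itemize}
Since $\pi$ is a tree, the sizes add up and the result is small.

Now start from $A\land E^w$ and query $A$. In the case $\ans{\bar A}$, Lemma \ref{answers}(4) gives $T_{k+1}\land E^{w-1}$, and Lemma \ref{thr}(4) gives $Z$. In the case $\ans A$, we drop $A$ and query $B$. If the answer is $\ans B$, we derive $B$ by Lemma \ref{answers}(3) and drop the rest. Otherwise we have $\ans A\land\ans{\bar B}\land E^{w-|A|-|B|}$, and we apply \eqref{seq} for the sequent $\vdash\bar A,B$.
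\end{proof}

Think of a copy of $T_k$ as a chip at position $k$. A \emph{configuration} is a vector $c=(c_1,\dots,c_{n+1})$ of natural numbers. \emph{Firing at $k$}, for $1\leq k\leq n$, requires $c_k\geq w$. It moves one chip from $k$ to $k+1$ and another from $k$ to $k-1$, and a chip that reaches $0$ disappears. \emph{Firing at $0$} is always allowed and adds a chip at position $1$.

\begin{lemma}\label{chips}
Starting with no chips, a chip can be placed at $n+1$ in at most $wn^3+1$ firings.
\end{lemma}

\begin{proof}
While $c_{n+1}=0$, fire at some $k\geq1$ if possible, and otherwise at $0$. Let $M_1=\sum kc_k$ and $M_2=\sum k^2c_k$. A firing at $k\geq1$ preserves $M_1$ and increases $M_2$ by $2$. A firing at $0$ increases both by $1$, and it happens only when all $c_k<w$. Hence we always have $M_1\leq(w-1)n^2+1\leq wn^2$. As long as $c_{n+1}=0$, it follows that $M_2\leq nM_1\leq wn^3$. Since $M_2$ increases at every firing, the bound follows.
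\end{proof}

\begin{theorem}[Decomposition]\label{upper}
Let $A$ and $B$ be monotone formulae in $n$ atoms. From a $\GS$ proof of $\vdash\bar A,B$ of size $s$ and width $w$, one can construct in time $s^{O(1)}n^{O(\log n)}$ a derivation $A^D\der B$ with $D\leq wn^3+1$.
\end{theorem}

\begin{proof}
For a configuration $c$, let $[c]$ be the conjunction of $c_k$ copies of $T_k$, for $1\leq k\leq n+1$. Suppose that a firing leads from $c$ to $c'$. Since $T_0=T_{-1}=\ttt$, Lemma \ref{fire} gives, for each $j\geq1$, a derivation
\[
A^j\land[c]\der B\lor\bigl(A^{j-1}\land[c']\bigr).
\]
Here we argue by cases on $B\lor Z$, and drop the unused conjuncts in the case $B$. We compose these derivations along the $D$ firings of Lemma \ref{chips}, and contract the copies of $B$. The last configuration contains $T_{n+1}$, which derives $\fff$ by Lemma \ref{thr}(5). Every configuration has at most $D$ chips, so the whole derivation is small.
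\end{proof}

\section{Derivations from few copies}\label{seclow}

We now show that the number of copies in Theorem \ref{upper} cannot be made smaller than every polynomial.

\begin{theorem}[Lower Bound]\label{lower}
There are monotone formulae $A_d$ and $B_d$, of size $d^{O(1)}$, such that:
\begin{enumerate}
\item $A_d\to B_d$ has a Frege proof of size $d^{O(1)}$;
\item there is a derivation $A_d\der B_d$;
\item every derivation $A_d^D\der B_d$ with $1\leq D\leq d$ has size $2^{\Omega(d)}$.
\end{enumerate}
\end{theorem}

The proof has three steps. We define a gadget whose premiss groups the atoms by columns and whose conclusion groups them by rows. We show that any gradual passage from one grouping to the other meets a grouping of high rank. At that point two slices can be combined into one that falsifies the conclusion. Finally, we combine many gadgets so that this can be done once for each copy of the premiss.

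\subsection{The gadget}

Let $m$ be a sufficiently large integer.

\begin{definition}
A \emph{column} is an element of $\{1,\dots,m\}$, and a \emph{row} is a set of three columns. A \emph{test} is a pair $y=\{r,r'\}$ of rows that share exactly two columns, and we write $\cap y$ for $r\cap r'$. The set $V$ of \emph{variables} consists of the columns and the tests.

The \emph{positions} are the pairs $(r,c)$ with $c\in r$, called \emph{entries}, and the pairs $(r,y)$ with $r\in y$. Each position belongs to the row and to the variable that it names. There are $N=\Theta(m^4)$ positions. For an assignment $\alpha$ of elements of $\FF$ to the positions, let
\[
Q(\alpha)=\sum_y\ \sum_{r\in y}\ \sum_{c\in\cap y}\alpha(r,y)\,\alpha(r,c)\in\FF.
\]
\end{definition}

A vector $\xi\in\FF^V$ determines an assignment, which gives each position the value of its variable. On such assignments $Q$ vanishes, because each product $\xi_y\xi_c$ occurs twice.

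We take two atoms $p^0$ and $p^1$ for each position $p$, and identify an assignment $\alpha$ with the set of atoms $p^{\alpha(p)}$. The premiss of the gadget is
\[
G=\bigwedge_{v\in V}\Bigl(\bigwedge_{p\text{ of }v}p^0\ \lor\bigwedge_{p\text{ of }v}p^1\Bigr).
\]
Its slices are the assignments determined by vectors $\xi$.

The conclusion $K$ has as slices the assignments with $Q(\alpha)=0$. To define it, note that $Q=\sum_rQ_r$, where $Q_r$ depends only on the positions of row $r$. For a list $R$ of rows with halves $R_1,R_2$, and for $b\in\FF$, put
\[
K_b(R)=\bigvee_{e\in\FF}K_e(R_1)\land K_{b+e}(R_2).
\]
For a single row, $K_b(r)$ is a disjunction over the eight assignments to its entries. Once these are fixed, $Q_r$ is a linear form in the remaining positions of $r$. The corresponding disjunct is the conjunction of the three chosen atoms with a formula saying that this form equals $b$. That formula is built by the same halving, and for a single position $p$ with coefficient $u$ it is $\bigvee\{p^e:ue=b\}$. We let $K$ be $K_0$ of the list of all rows. Each halving multiplies the size by about four, so $K$ has size $m^{O(1)}$.

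\begin{definition}
For a set $U$ of positions and $\xi,\xi'\in\FF^V$, let $\xi U\xi'$ be the assignment that follows $\xi$ on $U$ and $\xi'$ elsewhere. Then
\[
Q(\xi U\xi')=f(\xi)+g(\xi')+\beta_U(\xi,\xi'),
\]
where the bilinear form $\beta_U$ collects the products with exactly one factor in $U$. We write $\rk U$ for the rank of $\beta_U$.
\end{definition}

The \emph{density} of a subset of a finite set is the fraction of the elements that it contains. We say that $U$ \emph{separates} two distinct columns $c,c'$ \emph{in} a row $r\supseteq\{c,c'\}$ if it contains exactly one of $(r,c)$ and $(r,c')$.

\begin{lemma}\label{rank}
Let $U$ be a set of positions.
\begin{enumerate}
\item If $S\subseteq\FF^V$ has density greater than $2^{-\rk U/2}$, then $Q(\xi U\xi')=1$ for some $\xi,\xi'\in S$.
\item There is a set $Z(U)$ of at most $2\rk U$ columns with the following property. If $U$ separates $c,c'\notin Z(U)$ in some row, then it separates them in every row that contains both, and always in the same direction.
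\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $Q(\xi U\xi')=0$ for all $\xi,\xi'\in S$. Taking differences in both arguments shows that $\beta_U$ vanishes on $W\times W$, where $W$ is the span of the differences of elements of $S$. Hence $\rk U\leq2\operatorname{codim}W$. As $S$ lies in a coset of $W$, its density is at most $2^{-\rk U/2}$.

(2) Let $u$ be the characteristic function of $U$. The form $\beta_U$ consists of two blocks. One holds the coefficients of the products $\xi_c\xi'_y$, and the other those of $\xi_y\xi'_c$. Let $Z(U)$ be the set of columns $c$ that occur with a nonzero coefficient. Within a block, the vector of coefficients of a test has at most two nonzero coordinates. The supports of a basis cover the supports of all these vectors, so $|Z(U)|\leq2\rk U$.

Let $c\notin Z(U)$, and let $y=\{r,r'\}$ be a test with $c\in\cap y$. Consider the pairs $(u(r,c),u(r,y))$ and $(u(r',c),u(r',y))$. As both coefficients vanish, both or neither of these pairs are $(1,0)$, and both or neither are $(0,1)$. So the two pairs are equal, or each of them has equal components.

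Now suppose that $U$ separates $c,c'\notin Z(U)$ in $r$. Let $r'$ be another row containing both, and let $y=\{r,r'\}$. If $u(r,y)\neq u(r',y)$, the previous paragraph gives $u(r,c)=u(r,y)=u(r,c')$, a contradiction. So $u(r,y)=u(r',y)$, and the same paragraph gives $u(r,c)=u(r',c)$ and $u(r,c')=u(r',c')$.
\end{proof}

\subsection{From columns to rows}

\begin{definition}
The \emph{mass} of a set of positions is the fraction of all entries that it contains. The \emph{deviation} $\sigma(U)$ is the least, over all sets $J$ of columns, of the mass of the symmetric difference between $U$ and $\{(r,c):c\in J\}$.

A \emph{tree} is a family of sets of positions that contains the set of all positions, in which any two members are nested or disjoint, and in which every member with at least two elements is the disjoint union of two smaller members. The deviation of a tree is the largest deviation of a member.
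\end{definition}

Deviation is subadditive on disjoint unions, as we see by taking the symmetric difference of the two sets of columns. Every tree has a \emph{balanced} member, one whose mass is in $[1/3,2/3]$: descend from the root to the heavier part until the mass is at most $2/3$. We fix the constants
\[
\kappa=10^{-2},\qquad\eta=10^{-3},\qquad\varepsilon=10^{-7}.
\]

\begin{lemma}\label{balanced}
Let $U$ be balanced. If at least $99\%$ of the rows have their three entries all inside or all outside $U$, then $\sigma(U)>2\kappa$.
\end{lemma}

\begin{proof}
Suppose that $J$ witnesses $\sigma(U)\leq2\kappa$. Then $q=|J|/m$ lies in $[0.31,0.69]$. The fraction of the rows that meet both $J$ and its complement is at least $3q(1-q)>0.64$. So at least $63\%$ of the rows meet both and have all their entries on one side of $U$. Each of these rows has an entry in the symmetric difference, whose mass is therefore at least $0.21$. This is a contradiction.
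\end{proof}

\begin{lemma}\label{gap}
A tree whose deviation lies in $(\kappa,2\kappa]$ has a member $U$ with $\rk U>\varepsilon m$.
\end{lemma}

\begin{proof}
Suppose that all members have rank at most $\varepsilon m$. Let $U_0$ be a member with $\sigma(U_0)>\kappa$, and let $U_1$ be a balanced member.

We first cut the tree into light pieces. Repeatedly choose a minimal member whose not yet removed part has mass greater than $\eta/2$, and remove that part. By minimality, each removed part has mass at most $\eta$, and at most $2/\eta$ members are chosen. Let $\mathcal U$ consist of these members, $U_0$ and $U_1$. A \emph{piece} is a maximal set of entries that no member of $\mathcal U$ distinguishes. Every piece has mass at most $\eta$. Let $Z$ be the union of the sets $Z(U)$ for $U\in\mathcal U$, so that $|Z|\leq2002\cdot2\varepsilon m\leq\eta m$.

For columns outside $Z$, write $c\sim c'$ if $c=c'$ or no member of $\mathcal U$ separates them. By Lemma \ref{rank}(2), this can be checked in any one row that contains both. Looking at the row $\{c,c',c''\}$ shows that $\sim$ is transitive. For a class $J$ of $\sim$, let
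\[
X_J=\{(r,c):c\in J\text{ and }r\not\subseteq J\cup Z\}.
\]

We claim that $X_J$ lies within one piece. Let $c\in J$ and $i\notin J\cup Z$. Some $W\in\mathcal U$ separates $c$ and $i$, in the same direction in every row. Suppose that some $U\in\mathcal U$ contains $(r,c)$ but not $(r',c)$, where both rows contain $c$ and $i$. By Lemma \ref{rank}(2), $U$ separates $c$ and $i$ in no row. So it contains $(r,i)$ and not $(r',i)$. Then $U$ and $W$ are neither nested nor disjoint, which is impossible. Hence all entries $(r,c)$ with $i\in r$ lie in one piece $\chi(c,i)$. The row $\{c,i,i'\}$ shows that $\chi(c,i)=\chi(c,i')$, and the row $\{c,c',i\}$ shows that $\chi(c,i)=\chi(c',i)$ for $c'\in J$. This proves the claim.

If $p=|J|/m$, then the mass of $X_J$ is at least $p(1-p-\eta)$. Therefore
\[
p(1-p-\eta)\leq\eta.
\]

Suppose that some class $J$ has $p>1/2$. Then $1-p<3\eta$, so more than $99\%$ of the rows are contained in $J$. In these rows $U_1$ separates no columns. Lemma \ref{balanced} gives $\sigma(U_1)>2\kappa$, a contradiction.

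So every class has $p\leq1/2$, and hence $p\leq3\eta$. An entry $(r,c)$ outside all the sets $X_J$ has $c\in Z$, or has the rest of $r$ inside the union of $Z$ and the class of $c$. These entries have mass at most $\eta+4\eta$. Each $X_J$ lies inside or outside $U_0$. The union of the classes $J$ with $X_J\subseteq U_0$ therefore witnesses $\sigma(U_0)\leq5\eta<\kappa$, again a contradiction.
\end{proof}

Let us apply this to slices. A slice is \emph{exact} on a gadget if it has exactly one atom occurrence for each position of that gadget. In this case, the sets of positions that occur under the nodes of the slice form a tree. We call its deviation the deviation of the gadget in the slice.

\begin{lemma}\label{step}
Let a slice be exact on a gadget, and follow it through one step of a derivation. Either it loses a position of the gadget, or it remains exact and the deviation at most doubles.
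\end{lemma}

\begin{proof}
Only $\wup$ removes atoms, and if it removes none of this gadget then the nonempty members of the tree do not change. An associativity step for $\land$ adds at most one member, which is the disjoint union of two old ones. No other rule or equation adds a nonempty member.
\end{proof}

In a slice of $G$, every member of the tree is a union of variables or lies within one variable, so the deviation is at most $1/m\leq\kappa$. In a slice of $K$, a balanced member is a union of rows, so the deviation exceeds $2\kappa$ by Lemma \ref{balanced}.

\subsection{Many copies}

Put $m=d^4$ and $L=dN$. Take copies $G_{h,j},K_{h,j}$ of the gadget on disjoint sets of atoms, and let
\[
A_d=\bigvee_{h=1}^d\ \bigwedge_{j=1}^LG_{h,j}\quad,\qquad\qquad
B_d=\bigvee_{h=1}^d\ \bigwedge_{j=1}^LK_{h,j}\quad.
\]
The gadgets with first index $h$ form \emph{block} $h$. Different copies of $A_d$ can choose different blocks, so that no block is supplied twice. To spoil a block it is enough to spoil one of its gadgets, and we shall have many to choose from.

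\begin{proof}[Proof of Theorem \ref{lower}]
Every slice of $G$ has the atoms of a slice of $K$, so (2) follows from Proposition \ref{slices}.

For (1), it suffices to prove $G\to K$. Define $\xi_v$ as the conjunction of the atoms $p^1$ of the variable $v$. From $G$ we obtain $\xi_v\to p^1$ and $\bar\xi_v\to p^0$ for every position $p$ of $v$. Express each partial sum of $Q$ used in the construction of $K$ as a balanced parity formula in the $\xi_v$. Going up from the leaves of $K$, we prove that if such a sum has value $b$, then the corresponding subformula for $b$ holds. It remains to prove that the total sum is $0$. After distributing, every product occurs twice. So this follows from the invariance of a sum under reordering, which has polynomial Frege proofs by the counting formulae of \cite{Bus}.

We turn to (3). Let $F_0,\dots,F_T$ be a derivation from $A_d^D$ to $B_d$, and let $s$ be the total number of nodes of these formulae. Then $s>LN$ and $s>T$. We assume that
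\begin{equation}\label{assume}
s^{8d^3}<2^{\varepsilon m/2}
\end{equation}
and derive a contradiction. This gives $s\geq2^{\varepsilon d/16}$.

A set $Y$ of atoms \emph{spoils} block $h$ if every slice of $\bigwedge_jK_{h,j}$ has an atom in $Y$. For $g\geq0$, a \emph{$g$-state} consists of:
\begin{itemize}
\item a time $t\leq T$;
\item at most $d-g$ \emph{live} blocks, and a set $Y$ that spoils all the other blocks;
\item for each live block, at least $L-gN$ of its gadgets, which we call \emph{fresh};
\item a set $S$ of density at least $s^{-7gd^2N}$ in the set of tuples $\xi=(\xi_i)$, with one $\xi_i\in\FF^V$ for each fresh gadget $i$;
\item for each $\xi\in S$, a slice of $F_t$ that avoids $Y$ and, on each fresh gadget $i$, is exact, has the atoms given by $\xi_i$, and has deviation at most $2\kappa$.
\end{itemize}

There is a $0$-state at time $0$. The blocks $1,\dots,D$ are live, all their gadgets are fresh, and $S$ contains all tuples. The $h$-th copy of $A_d$ chooses block $h$, and $Y$ consists of the atoms of the remaining blocks.

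No state can be without live blocks. Indeed, following one of its slices to time $T$ would give a slice of $B_d$ that avoids $Y$. It is therefore enough to turn a $g$-state with a live block into a $(g+1)$-state. Note that $g\leq d-1$, so each live block has at least $N$ fresh gadgets.

\smallskip
\emph{Step 1: fixing a schedule.} Follow the slice of each $\xi\in S$ down the derivation. A fresh gadget $i$ is \emph{due} at the first time $t_i\geq t$ at which it has lost a position or has deviation greater than $\kappa$. This time exists, since a slice of $B_d$ either omits the gadget or contains a slice of its formula $K$. By Lemmas \ref{step} and \ref{gap}, one of the following holds at time $t_i$:
\begin{itemize}
\item[(a)] some position of $i$ is missing;
\item[(b)] the slice is exact on $i$, with deviation at most $2\kappa$, and the positions of $i$ under some node $\nu_i$ of the slice form a set of rank greater than $\varepsilon m$.
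\end{itemize}
Record $t_i$ together with the position in case (a), or the node in case (b). There are at most $s^2+s\leq s^3$ possible records for each of at most $d^2N$ fresh gadgets. Hence all the records are constant on a subset $S_1\subseteq S$ of density at least
\[
\theta=s^{-(7g+3)d^2N}.
\]

\smallskip
\emph{Step 2: choosing a gadget.} Let $h^*$ be a live block whose $N$-th smallest due time is least. Its $N$ earliest fresh gadgets are the \emph{candidates}. Write $\omega$ for a tuple of values for the fresh gadgets outside $h^*$.

Project $S_1$ to $\omega$ and the values of the candidates. For a fraction at least $\theta/2$ of all $\omega$, the fibre over $\omega$ has density at least $\theta/2$. A fibre is contained in the product of its $N$ projections. So one of these projections has density at least
\[
(\theta/2)^{1/N}\geq s^{-7d^3}.
\]
Consequently, there are a single candidate $i^*$ and a set $\Omega$ of density at least $\theta/2N$ with the following property. For each $\omega\in\Omega$, the set $S_\omega\subseteq\FF^V$ of the values of $i^*$ that occur with $\omega$ in $S_1$ has density at least $s^{-7d^3}$.

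Let $t'=t_{i^*}$. In each live block $h\neq h^*$, we \emph{keep} the fresh gadgets with $t_i\geq t'$. By the choice of $h^*$, fewer than $N$ gadgets are discarded from each block.

\smallskip
\emph{Step 3: spoiling a block.} For each $\omega\in\Omega$, we construct a slice $\Sigma_\omega$ of $F_{t'}$ that avoids $Y$ and has two further properties.
\begin{itemize}
\item[(i)] Its atoms do not include those of any slice of the formula $K$ of $i^*$.
\item[(ii)] For each live $h\neq h^*$, either it misses a position of a kept gadget of $h$, or on every kept gadget of $h$ it is exact, follows $\omega$ and has deviation at most $2\kappa$.
\end{itemize}
For each $\zeta\in S_\omega$, choose a tuple of $S_1$ that extends $\omega$ and $\zeta$, and let $\Sigma(\zeta)$ be its slice at time $t'$. These slices avoid $Y$ and satisfy (ii). If the record of $i^*$ is of type (a), any of them also satisfies (i).

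Suppose that the record is of type (b), with node $\nu$. In $\Sigma(\zeta)$, count the atoms under $\nu$ that belong to $i^*$. For each live $h\neq h^*$, also count the atoms under $\nu$ that belong to its kept gadgets. There are at most $s^d$ possible lists of counts. So the counts are constant on some $S'_\omega\subseteq S_\omega$ of density at least $s^{-8d^3}$.

For $\zeta,\zeta'\in S'_\omega$, let $\Sigma(\zeta,\zeta')$ be the slice that agrees with $\Sigma(\zeta)$ under $\nu$ and with $\Sigma(\zeta')$ elsewhere. It avoids $Y$. We check that it satisfies (ii) for a given $h$. If a kept gadget of $h$ has a record of type (a) at time $t'$, then the recorded position is missing from both slices, and so from their combination. Otherwise both slices are exact on all the kept gadgets of $h$. Let $P$ and $P'$ be the sets of positions of these gadgets under $\nu$ in the two slices, so that $|P|=|P'|$. If $P\neq P'$, then the combination misses the positions in $P'\setminus P$, which is nonempty. If $P=P'$, then the combination is exact and follows $\omega$. Moreover, each member of one of its trees is a member of the corresponding tree of one of the two slices, so the bound on the deviation is preserved.

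It remains to choose $\zeta$ and $\zeta'$ so that (i) holds. If the set of positions of $i^*$ under $\nu$ varies on $S'_\omega$, choose two values for which it differs. As above, the combination misses a position of $i^*$. Otherwise this set is a fixed $U$, with $\rk U>\varepsilon m$. By \eqref{assume} and Lemma \ref{rank}(1), we can choose $\zeta,\zeta'\in S'_\omega$ with $Q(\zeta U\zeta')=1$. The atoms of $i^*$ in the combination are exactly those of $\zeta U\zeta'$. In both cases (i) holds.

\smallskip
\emph{Step 4: the next state.} For each $\omega\in\Omega$, record the set of atoms of $i^*$ that do not occur in $\Sigma_\omega$. For each live $h\neq h^*$, also record a missing position of a kept gadget, if there is one. These records are constant on some $\Omega'\subseteq\Omega$ of density at least
\[
\frac{\theta}{2N}\cdot2^{-2N}s^{-d}\geq\theta s^{-4d^2N}=s^{-7(g+1)d^2N}.
\]
Add to $Y$ the recorded atoms of $i^*$, and both atoms of every recorded position. By (i), the new set spoils $h^*$. It also spoils every block with a recorded position. The other live blocks stay live, and their kept gadgets are the new fresh ones. Let the new $S$ be the projection of $\Omega'$ to these gadgets; projection does not decrease density. For each of its elements, choose a preimage $\omega$ and take the slice $\Sigma_\omega$. By (ii), this is a $(g+1)$-state at time $t'$.
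\end{proof}

\section{Interpreting the bounds}

We now read the two theorems in the usual proof systems. The first consequence removes cocontraction from quasipolynomial cut elimination, in exchange for distributivity.

\begin{corollary}[Elimination of cut and cocontraction]\label{cutelim}
An $\SKS$ proof of size $s$ can be transformed, in time $s^{O(\log s)}$, into a $\KD$ proof of the same formula with $s^{O(1)}$ identity steps, all of them at the top.
\end{corollary}

\begin{proof}
Let $F$ be the conclusion, with atoms $a_1,\dots,a_n$. Obtain $B$ from $F$ by replacing each $\bar a_i$ with a new atom $b_i$, and let $A=\bigwedge_i(a_i\lor b_i)$. Since $A$ implies $\bar a_i\to b_i$, an induction on $F$ gives a polynomial Frege proof of $A\land F\to B$. So $A\to B$ has a Frege proof of size $s^{O(1)}$. Apply Theorem \ref{upper}, substitute $\bar a_i$ for $b_i$, and derive each copy of $A$ by $n$ identity steps.
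\end{proof}

Next, consider the tree-like sequent calculus on monotone formulae with identity and unit axioms, both weakenings, right contraction, the logical rules and cut. We let cut and the right rule for $\land$ divide the antecedent between their premisses. The left rule for $\land$ keeps both conjuncts, and the left rule for $\lor$ shares its context. Adding left contraction gives the monotone calculus of \cite{AGP}.

\begin{corollary}
The sequents $A_d\vdash B_d$ are provable in this calculus, and their proofs have size $2^{\Omega(d)}$. With left contraction they have proofs of size $d^{O(\log d)}$, in which that rule is applied only to $A_d$, at the very end, and $d^{O(1)}$ times.
\end{corollary}

\begin{proof}
Read $\Gamma\vdash\Delta$ as $\bigwedge\Gamma\der\bigvee\Delta$. Each rule of the calculus combines the derivations of its premisses, using each once, with a constant number of further steps. Conversely, each step of $\DS$ has a polynomial-size sequent proof, and consecutive steps are joined by cuts. So the two systems are polynomially equivalent, and we apply Theorems \ref{upper} and \ref{lower}.
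\end{proof}

Since $\DS$ is a subsystem of $\SKS$ up to polynomial overhead, Theorem \ref{upper} also has a converse. This gives a description of Frege complexity that mentions neither negation nor contraction of hypotheses.

\begin{corollary}\label{frege}
A family of monotone implications $A\to B$ has Frege proofs of quasipolynomial size if and only if there are derivations $A^D\der B$ of quasipolynomial size, for suitable exponents $D$.
\end{corollary}

\begin{remark}
All the results can be turned upside down. The dual of $\DS$ has cocontraction, the two weakenings and the rule that derives $A\lor(B\land C)$ from $(A\lor B)\land(A\lor C)$, but it has no contraction $\cdn$. In that system, polynomially many disjoined copies of the \emph{conclusion} are necessary and sufficient.
\end{remark}

\section{Conclusions}

We have determined, up to polynomials, how many copies of a hypothesis a classical monotone proof needs when case distinctions are free. Polynomially many copies absorb all the contractions on hypotheses at quasipolynomial cost, and a smaller polynomial number can force exponential size. Thus the reuse of formulae gives an exponential speed-up even in the presence of cut, but decomposition with respect to this reuse need not be expensive.

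The results have three limits. First, we do not decide whether $\KS$ itself quasipolynomially simulates its extension by cocontraction, a question raised in \cite{BG,Das}. Our construction uses distributivity whenever it keeps the unused chips through a case distinction, and switch would discard them in one of the cases. Second, the size in Theorem \ref{upper} is quasipolynomial. The only superpolynomial factor comes from the threshold formulae, and we do not know whether it can be avoided. Third, Theorem \ref{lower} concerns derivations from a limited number of copies. By Corollary \ref{frege}, an exponential bound for a family of implications, valid for every number of copies, would be a superpolynomial lower bound for Frege systems. The number of copies is therefore a parameter along which Frege lower bounds can be approached, and Theorem \ref{lower} reaches a small polynomial value of it.

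\end{document}
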